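# Multiparticle biased DLA with surface diffusion: a compactification law for deposits of any thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Cuerno, Sánchez and Domínguez-Adame found by simulation that Multiparticle Biased Diffusion-Limited Aggregation (MBDLA) gives compact deposits at low current when surface diffusion (SD) runs simultaneously with bulk diffusion. We prove a quantitative law for this effect. Let $D$ be the adatom hopping rate and $F$ an explicit bound on the local current. In a wide cell, the mean perimeter created per deposited atom is at most of order $(F/D)^{1/4}$. The bound holds for every thickness and bias, with excluded volume and arbitrary overhangs. A matching lower bound for thin films shows that the exponent $1/4$ cannot be improved. It follows that deposits are compact below the length $(D/F)^{1/4}$, and that films remain smooth until their thickness is at least of that order.

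## I. INTRODUCTION

The shape of an electrodeposit results from a competition. Transport in the bath feeds protrusions and produces branches, while SD fills concave sites. Castro *et al.* [1] studied this competition by adding SD to MBDLA, a lattice gas of biased walkers that stick to a cathode. They compared two instantaneous SD rules with a third, rule C, in which adatoms move on their own time scale until they reach a kink or form a dimer. Only rule C made the aggregates compact as the current was lowered. The evidence consisted of simulated patterns and a qualitative comparison of time scales.

Later work has quantified similar effects, mostly for models with one mobile adatom at a time. Simulations and scaling arguments relate the branch width and the thickness of the initial compact layer to the number of hops allowed per atom [2,3]. In epitaxy, scaling arguments give the spacing $(D/F)^{1/4}$ for islands on a line, and related arguments estimate the arm width of dendritic islands [4]. The exponent we prove is the one these arguments suggest.

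Rigorous results are scarcer. Georgiou and Wade [5] analysed deposition, diffusion and nucleation of point islands on a fixed interval, when mobile atoms are sparse. Their substrate never changes shape, and they list extended islands and denser regimes as open problems. Theorems on multiparticle DLA concern its speed and omit SD [6,7]. For ordinary DLA, Dembo and Junge [8] recently proved that the perimeter per particle stays bounded away from zero. We know of no proof that SD drives this ratio to zero in a diffusion-limited deposit.

In this paper we give such a proof for rule C, with the optimal exponent and uniformly in the thickness. The main difficulty is that the adatoms move on a contour that they build themselves, which may contain needles, narrow channels and spirals.

Section II defines the model. Section III states and proves the results, and Sec. IV discusses their scope. One geometric lemma is proved in the Appendix.

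## II. THE MODEL

### A. The bath

The cell is a square lattice of periodic width $L$ and height $L_y$. The immobile aggregate $A$, also called the *solid*, starts as the cathode $y\le0$. A site outside $A$ is *exposed* if it has a neighbor in $A$.

Walkers obey exclusion. They jump left, right and up at rate $u=1/(4+p)$, and down at rate $u'=(1+p)u$, where $p\ge0$ is the bias. A reservoir of concentration $0<c\le1/2$ fills empty sites of the top row at rate $cu'$ and empties occupied ones at rate $(1-c)u$.

A walker that jumps to an exposed site is deposited there, so the sticking probability is one, as in the final model of [1]. We call this an *arrival*. A walker whose own site is exposed stays there and blocks nobody. It is deposited at rate one, or dropped if its site turns solid first.

Initially the sites are occupied independently with odds $\psi(y)\,c/(1-c)$. We allow the *uniform* start $\psi=1$ and the *depleted* start

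$$\psi(y)=\frac{1-(1+p)^{1-y}}{1-(1+p)^{-L_y}},\tag{1}$$

read as $(y-1)/L_y$ when $p=0$.

Arrivals are switched off after any prescribed time or number of arrivals, and in any case once an exposed site lies above a height $H<L_y$. Their mean number is $n$.

### B. Surface diffusion

An exposed site is a *terrace site* if it has exactly one solid neighbor, its *support*. Otherwise it is a *kink*. Adatoms occupy terrace sites.

A terrace site $z$ with support $s$ has two *targets*, one for each unit vector $e\perp z-s$. The target is $z+e$ if $s+e\in A$. Otherwise it is $s+e$, reached around a convex corner. Terrace sites that are targets of each other are *linked*. Linked sites form chains, called *terraces*, and a connected piece of a terrace is an *arc*. A maximal straight piece is a *facet*.

Under rule C, each adatom hops to each of its targets at rate $D$. When a hop or an arrival puts an atom, the *mover*, on a site $q$, there are three possibilities.

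1. If $q$ already holds an adatom, the mover is discarded.
2. Otherwise, if at least two neighbors of $q$ are solid or hold adatoms, the mover *freezes* into $A$, together with all adjacent adatoms.
3. Otherwise the mover is an adatom at $q$.

Hops that end in freezing may have any larger rate, which covers the Arrhenius factors of [1]. We call the additional transitions *extra hops*.

Thus $A$ is connected and adatoms are never adjacent. A freezing event is a *nucleation* if $q$ was a terrace site. We write $N$ for the total number of nucleations and $Z$ for the number of discarded movers. The perimeter $P$ is the number of bonds between $A$ and its complement, pores included.

This is a continuous-time version of the algorithm of [1]. The constant $D$ replaces the probability $r$ of selecting a bath particle, and the reservoir replaces reinjection. Walkers stick only to immobile atoms, and collisions are resolved by discarding. Theorem 1 shows that discards are rare.

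## III. RESULTS

### A. Morphologies

Define

$$F=4c\,\psi(H+1),\qquad \ell=\min\{(D/F)^{1/4},\,L^{3/4}\}.\tag{2}$$

Always $F\le4c$. For the depleted start, concavity of $\psi$ also gives $F\le4cH(p+1/L_y)$.

**Theorem 1.** *There is an absolute constant $C$ such that, for all values of the parameters,*

$$\langle N+Z\rangle\le C\,\frac{n+L}{\ell},\qquad \langle P\rangle\le L+C\,\frac{n+L}{\ell}.\tag{3}$$

At most $P$ adatoms are mobile at any time, so nearly all arrivals become solid when $n\gg L$ and $\ell\gg1$. Two consequences follow.

*Compact branches.* For a lattice vector $v$, at most $|v|_1P$ sites $z\in A$ have $z+v\notin A$. To see this, join $z$ to $z+v$ by a path of fixed shape, which must cross the perimeter. Hence, for $n\ge\ell L$, a fraction $1-O(|v|_1/\ell)$ of the deposit has solid at displacement $v$, however thick the deposit is.

*Smooth films.* Let $h(x)$ be the top of column $x$, and let $Q$ count the columns with a vacancy below their top. There are at least $L+2Q$ horizontal boundary faces. Because $A$ is connected, each maximal run of columns with $h\ge y$, unless it is the whole ring, accounts for two vertical faces in row $y$. Therefore

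$$\frac1L\Big\langle\sum_x|h(x+1)-h(x)|+2Q\Big\rangle\le\frac{\langle P\rangle-L}{L}\le C\,\frac{1+n/L}{\ell}.\tag{4}$$

Steps and overhangs thus remain rare while the coverage $n/L$ is much less than $\ell$.

**Theorem 2.** *Fix $c$, use the uniform start, and stop arrivals at time $1/12$. For large $D$, $L\ge D$ and $H\ge10L$, one has $n\le L/4$ and $\langle P\rangle-L\ge\kappa LD^{-1/4}$, with $\kappa=\kappa(c)>0$.*

So the exponent in Theorem 1 is optimal.

The proof of Theorem 1 rests on three facts. Only nucleations create perimeter. Geometry limits the number of nucleations at certain sites. Finally, encounters between adatoms lead to nucleation at those sites with a probability bounded below.

### B. The arrival rate

Give each atom its own independent clocks for hops and extra hops.

**Lemma 1.** *Given all adatom clocks and all past arrivals, the arrival rate at any exposed site is at most $F$.*

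For independent walkers such a bound follows from a conditional Poisson property [6]. Biased exclusion requires a different argument.

*Proof.* Condition also on the site from which each arrival came. The history of $A$ is then known. Write the conditional weight of a walker configuration $\eta$ as $[c/(1-c)]^{|\eta|}f(\eta)$.

The rates into a site and out of it both add up to one. Hence, between events and up to normalization, the master equation becomes

$$\dot f(\eta)=\mathcal L^*f(\eta)-\sum_x\lambda_x\eta_xf(\eta).\tag{5}$$

Here $\mathcal L^*$ generates exclusion on the unexposed sites, with $u$ and $u'$ interchanged in the vertical and reservoir moves. The number $\lambda_x$ is the total reversed rate from $x$ to exposed sites, and $\lambda_x=1$ if $x$ is itself exposed.

Write $\psi_x$ for $\psi$ at the height of $x$. We claim that the inequalities

$$f(\eta+x)\le\psi_xf(\eta),\qquad x\notin\eta,\tag{6}$$

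persist. They hold initially. An arrival from $x$ replaces $f(\eta)$ by $f(\eta+x)\mathbf 1\{x\notin\eta\}$, and solidification sums out a site. Both operations preserve (6).

For the linear equation (5), it suffices to check that $f(\eta+x)-\psi_xf(\eta)$ has nonpositive derivative whenever it vanishes and (6) holds. Terms not involving $x$ contribute at most zero, which settles exposed $x$. For unexposed $x$, each neighbor $x'$ contributes at most $v(\psi_{x'}-\psi_x)f(\eta)$, where $v$ is one of the two rates on that bond:

- If $x'$ is empty, this follows directly from (6).
- If $x'$ is occupied, (6) gives $f(\eta-x'+x)\ge\psi_xf(\eta)/\psi_{x'}$. The contribution is at most $v\psi_x(1-\psi_x/\psi_{x'})f(\eta)\le v(\psi_{x'}-\psi_x)f(\eta)$.
- If $x'$ is exposed, the contribution is $-v\psi_xf(\eta)$.
- The reservoir contributes at most $u'(1-\psi_x)f(\eta)$, and $\psi(L_y+1)=1$.

If $x$ has height $y$, the total is at most

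$$\{u'[\psi(y+1)-\psi(y)]-u[\psi(y)-\psi(y-1)]\}f(\eta)=0.$$

By (6), each site $x$ is occupied with conditional probability at most $2c\psi_x$. An exposed site receives atoms from its neighbors at total attempt rate at most one, and from its own walker at rate one. ∎

### C. The geometry of freezing

We need two topological facts.

First, *sites of a terrace that are lattice neighbors, and are fewer than $L/2$ links apart, are linked.* The faces between a terrace and its supports form a path that turns only around convex corners. This path is simple, since a repeated vertex would be flanked by kinks. Close it through the centers of the two sites. The resulting curve crosses no bond of $A$, so all of $A$ lies outside it. It therefore needs a net total of four concave turns. The closing part supplies at most four, so the path has no convex corner and the two sites are linked.

Second, say that an event *severs at* a terrace site $z$ if it freezes a neighbor $q'$ of $z$ that is not a target of $z$. The sites $z$ and $q'$ then close a loop through the old aggregate, with the two targets of $z$ on opposite sides. Links cannot cross this loop. By the first fact, *the loop separates the two sides of the terrace, up to $L/4$ links from $z$.*

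Call a nucleation *flat* if every adatom frozen with the mover is linked to $q$, and *crossed* otherwise. A *bridge* is a freezing at a kink whose only solid neighbors are two opposite ones. Let $\bar A$ be the union of $A$ and the kinks.

In each event we add sites one at a time: first $q$, then the adatoms (unlinked ones first), and then, for $\bar A$, the new kinks. Components of a complement are defined with diagonal contacts allowed.

**Lemma 2.** *$P\le L+2N$. For each of $A$ and $\bar A$, at most $N/2$ additions split a component of the complement. In particular, crossed nucleations and bridges together number at most $N/2$.*

*Proof.* We adapt the perimeter argument of bootstrap percolation [9]. Adding a site with $k$ neighbors in the set changes the perimeter by $4-2k$. Here $k\ge2$, except for $q$ in a nucleation, where $k\ge1$. This proves the first claim.

The unbounded component has perimeter at least $L$, and each bounded one has at least 4. A component disappears only through an addition with $k=4$. If $b$ bounded components remain and $d$ have disappeared, then $L+4b\le L+2N-4d$. There were at most $b+d\le N/2$ splits. Crossed nucleations and bridges close separating loops, so each causes a split. ∎

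Let $\Sigma$ be the set of sites that are ever terrace sites. Then $\langle|\Sigma|\rangle\le L+3n$.

For $m<L/4$, consider the severings in an event that have at least $m$ terrace sites on one side. The *$m$-weight* of the event is the largest number of terrace sites on the other side, capped at $m$. It is zero if there is no such severing.

**Lemma 3.** *(i) Apart from at most $2N$ exceptional events, which include all nucleations and bridges, a freezing event removes only sites at the ends of terraces, at most 13 in all. (ii) The $m$-weights add up to at most $|\Sigma|$.*

*Proof.* (i) Removed sites lie within distance two of $q$, so there are at most 13. Suppose $q$ is a kink and a run $R$ of removed sites is flanked by surviving sites on both sides. Some $z\in R$ has a neighbor outside $R$ that freezes. This neighbor is $q$ if $R$ contains an adatom, and otherwise any $z\in R$ will do. The event severs at $z$, so it splits the complement of $\bar A$. Lemma 2 now bounds the exceptional events by $N+N/2+N/2$.

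(ii) Maintain a partition of $\Sigma$. At each event of positive weight, delete the sites of the corresponding loop and divide every class by the loop. Later terraces avoid that loop, so each lies in one class. The sum of $(|S|-m)_+$ over the classes $S$ starts at most at $|\Sigma|$, and it drops by at least the weight. ∎

A *pair* consists of two adatoms joined by an arc containing no other adatom. Its *gap* $\gamma$ is the number of links in that arc. We treat each transition as a move followed by a reaction. A mover that hops into a kink keeps its pair until the reaction.

**Lemma 4.** *The pairs created by a freezing reaction can be matched to distinct destroyed pairs. Each matched pair shares an adatom with its predecessor and has no smaller gap. There are two exceptions: at most one pair in a bridge, and at most two pairs when an arrival lands on a kink. In the latter case both adatoms could reach $q$ within $\gamma$ hops.*

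*Proof.* A target of a surviving terrace site changes only if the old target freezes. Follow the arc of a new pair $(a,b)$ from $a$ to the first site whose old target froze, and do the same from $b$.

If either frozen site was a terrace site, or was entered by the mover along that route, then the atom there formed a pair with $a$ or $b$. That pair has no larger gap, and it is determined by its surviving member and direction.

Otherwise both routes lead to the kink $q$, and the mover came from the bath or by a third route. A kink has at most two routes into it, except in a bridge, where it has at most four. This gives the stated exceptions. ∎

Fix a small $\theta>0$. At scale $m$, a terrace site is of:

- *type I* if its facet extends at least $\theta m/3$ sites on each side of it;
- *type II* if it is an inner site of a facet of $w\le\theta m$ sites that ends in convex corners at both ends, and the outward normal from every site of that facet meets $A$ after at most $w^{3/2}m^{-1/2}$ nonsolid sites.

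**Lemma 5.** *Let $\theta$ be small and $m<L/4$ large. (i) Every arc of $m$ sites contains $\theta m/4$ sites of type I or $m/8$ sites of type II, which keep their type while the arc is intact. (ii) At most $6|\Sigma|/(\theta m)$ nucleations have $q$ of type I, and at most $18\sqrt\theta\,N$ have $q$ of type II.*

The proof is in the Appendix.

### D. Encounters between adatoms

Rescale time so that $D=1$. The arrival rate per site is then at most $\ell^{-4}$. We may assume that $\ell$ is large, since otherwise (3) is trivial.

Let $K$ be a large fixed power of two. Below, $g$ is a power of two between $\ell$ and $8\ell^{5/4}$, and $m=g/K$. Thus $g\ll L$ and $g^3\ll\ell^4$. Constants $C$ are absolute, and subscripts show any dependence.

An *obstacle* is a kink or another adatom. The *clearances* $d_1,d_2$ of a pair are the numbers of hops from its members outward to the next obstacles. A pair is *open* if $m\le\gamma\le4Km$ and $d_1,d_2>m$. Define:

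- $T(g)$, the mean total time spent by pairs at gap at most $g$, divided by $g^2$;
- $B(g)$, the mean number of couples (arrival, adatom) in which the adatom can reach the arrival site in at most $g$ hops;
- $I(m)$, the mean number of pairs that are ever open.

The gap performs a symmetric random walk, so each pair spends mean time at most $g^2$ at gap at most $g$. Each arrival, freezing or discard creates a bounded number of pairs. Hence $T(g)\le Cn$.

**Lemma 6.**

$$\langle N+Z\rangle\le C\,[T(2g)+B(2g)+n/g],\tag{7}$$

$$T(g)\le\frac CK\,[T(2g)+B(2g)+\langle N\rangle+n/g]+I(m).\tag{8}$$

*Proof.* Define $\chi$ on the nonnegative integers by $\chi(2g)=0$ and

$$\chi(j)-\chi(j+1)=g^{-1}\min\{j/m,\ 1,\ (2g-j)_+/g\}.$$

It is nonincreasing, with $\chi(0)=\chi(1)\le2$, $\chi(g)\ge1/2$, and increments at most $1/g$ in size. Its second difference $\chi''$ equals $-1/(mg)$ on $[1,m]$ and $1/g^2$ on $(g,2g]$, and vanishes elsewhere.

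Consider first $\Phi_1=\sum_{\rm pairs}\chi(\gamma)$, which starts at zero and is nonnegative. Its changes are as follows.

- Ordinary hops give each pair the drift $2\chi''(\gamma)$, for a total gain of at most $CT(2g)$.
- Arrivals, including their unmatched pairs, add at most $CB(2g)$.
- There are on average at most $n$ extra hops, each adding at most $C/g$.
- By Lemma 4, reactions add nothing else, except at most $\chi(0)$ per bridge.
- Each flat nucleation, and each discard after a hop, removes a pair worth $\chi(0)$ that has no matched successor.

By Lemma 2, flat nucleations outnumber bridges by at least $N/2$. Discarded arrivals are counted by $B(2g)$. This proves (7).

Next consider

$$\Phi_2=\sum_{\rm pairs}\chi(\gamma)\,[1+\chi(d_1)+\chi(d_2)].$$

A hop by a member of a pair changes $\gamma$ and its clearance in opposite directions, so the mixed differences are nonpositive. The drift of one term is therefore at most

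$$\frac C{g^2}\mathbf 1\{\gamma\le2g\}-\frac K{2g^2}\mathbf 1\{\gamma\le g,\ \min(\gamma,d_1,d_2)\le m\}.$$

Each event changes a bounded number of terms. Arrivals and extra hops cost at most $C[B(2g)+n/g]$ in total, and discards cost nothing. Exceptional events cost at most $C\langle N\rangle$.

In any other freezing event, Lemma 3(i) shows that a surviving adatom loses at most 13 units of clearance. It also shows that an adatom replaced under Lemma 4 had clearance at most 13. Such an event therefore costs at most $C/g$.

Since $\Phi_2\ge0$, the time with $\gamma\le g$ and $\min(\gamma,d_1,d_2)\le m$ contributes at most the first term of (8). The remaining time belongs to open pairs and contributes at most $I(m)$. ∎

**Lemma 7.**

$$I(m)\le C_K\Big[\sqrt\theta\,\langle N\rangle+\frac{n+L}{\theta^2m}\Big].\tag{9}$$

*Proof.* Start a trial when a pair first becomes open. Number the terrace sites so that its members are at $0$ and $\gamma$, and put $J=[-m/2,\gamma+m/2]$. Use Lemma 5(i) to select sites of a single type in $[0,\gamma]$.

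Let $\Gamma$ be the following event, which depends only on the future ordinary hops of these two atoms. Their walks stay in $J$, first reach gap 2 on the two sides of a selected site, and then reduce the gap to 1, all within time $m^2/256$.

Each hop changes the gap and the sum of the positions by independent random signs. Require both quantities to stay within $m/8$ of straight trajectories. The invariance principle for walks and bridges, and the local central limit theorem for the final sum, give probability at least $\kappa_K/m$ for each selected site. Thus $\Pr(\Gamma)\ge\kappa_K\theta/4$ for type I, and $\Pr(\Gamma)\ge\kappa_K/8$ for type II.

Condition on $\Gamma$. The other clocks are unaffected, and Lemma 1 still applies. The pair nucleates at the selected site unless one of three things happens first, ending the trial:

(a) an arrival lands on $J$, or on its terrace within $m/2$ links of $J$;

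(b) an obstacle comes within $m/4$ links of $J$;

(c) an event severs at a site of $J$.

Outcome (a) has probability at most $C_Km^3/\ell^4\le1/4$.

For each freezing event that touches the arc between the two outer obstacles, inclusive, charge the trial 2 plus the $(m/4)$-weight of the event. Let $W$ be the total charge. Outcome (c) implies $W\ge m/4$.

On either side, let $Y$ be the distance from $J$ to the next obstacle, and put $U=\min\{(m/2-Y)_+,\,m/4\}$. Initially $U=0$. Ordinary hops give $U^2$ a drift of at most 2. A freezing event, including any extra hop, lowers $Y$ by at most 2, unless it severs between $J$ and the obstacle. In either case $U$ increases by at most the charge. At the end of the trial, therefore,

$$\langle U^2\mid\Gamma\rangle\le m^2/128+(m/2)\langle W\mid\Gamma\rangle.$$

Counting both sides, (b) has probability at most $1/4+16\langle W\mid\Gamma\rangle/m$. Hence

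$$\tfrac12\Pr(\Gamma)\le\Pr(\text{nucleation at a selected site})+\frac Cm\langle W\mathbf 1_\Gamma\rangle.$$

An event charges a bounded number of trials, because each of their arcs contains only two adatoms in its interior. By Lemma 3(ii), the total mean charge is at most $C(n+L)$. Sum over the trials of each type separately and apply Lemma 5(ii). ∎

**Lemma 8.**

$$B(g)\le C\,[\,ng^3/\ell^4+(n+L)/g+I(m)\,].\tag{10}$$

*Proof.* Put $b=6g$. For an adatom $a$, let $X$ be the random walk given by its ordinary hop clocks. Divide its life into *legs*. A leg ends when $X$ reaches a multiple of $b$ other than the last one visited. First legs have mean duration at most $b^2$, so they contribute at most $Cng^3/\ell^4$.

An *excursion* about $ib$ starts when $X$ hits $ib$, unless one is already running. It ends when $|X-ib|=2b$ or $a$ is removed. At most four excursions run at once, and the remaining duration of each has mean at most $2b^2$. After the first leg, the excursions about the last two multiples visited are both running. One of them has $|X-ib|\ge b/2$, and we assign any nearby arrival to it.

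Let $J$ consist of the sites within $3b$ hops of the starting site of an excursion. The excursion is *disturbed* as soon as $J$ contains a kink, loses a terrace site, or holds another atom. This may happen at its start.

*Arrivals after a disturbance.* An *incident* for $a$ is an arrival, freezing or discard that touches the arc between its two nearest obstacles, inclusive. The mean total number of incidents is at most $Cn$.

A disturbance either is an incident or leaves an obstacle within $5b$ hops of $a$. In the latter case, with probability bounded below, $X$ advances $6b$ toward the obstacle within ten legs, while the obstacle's walk moves less than $b$. An incident must then occur.

Each incident is credited in this way to a bounded number of excursions. So the mean number of disturbed excursions is at most $Cn$. By Lemma 1, arrivals within $g$ hops of $a$ during their remaining duration contribute at most $Cng^3/\ell^4$.

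*Arrivals that cause the disturbance.* Measure positions and time from the start of the excursion. Consider a copy of the process in which $a$ is erased at that moment. The bath does not see adatoms. Hence the two processes agree until $J$ is disturbed, or until $a$ freezes with an atom outside $J$.

In the copy, suppose that the first disturbance is an arrival at time $\sigma$ and position $z$. These variables are independent of $X$. Let $\pi_t(x)$ be the probability that $X$ is at $x$ at time $t$ without having reached $\pm2b$. It is nonincreasing in $|x|$, as for any continuous-time simple random walk killed symmetrically. Therefore

$$\sum_{|x-z|\le g,\ |x|\ge3g}\pi_\sigma(x)\ \le\sum_{2g\le|x-z|\le4g}\pi_\sigma(x),$$

by shifting each $x$ a distance $3g$ toward the origin.

The mean of the left side bounds the contribution we seek. On the event described by the right side, the true process either creates an open pair, or freezes $a$ or the arrival with an atom outside $J$. The second alternative is a severing of $g$-weight $g$, and Lemma 3(ii) allows at most $|\Sigma|/g$ such events. Each open pair and each such event is credited to a bounded number of excursions. This gives the last two terms of (10). ∎

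### E. Proof of Theorem 1

Put $\delta=C/K+C_K\sqrt\theta$. Substituting (9) and (10) into (8) gives

$$T(g)\le\frac CK\,T(2g)+\delta\langle N\rangle+C_{K,\theta}(n+L)\Big(\frac1g+\frac{g^3}{\ell^4}\Big).\tag{11}$$

Take $K$ so large that $C/K\le1/16$. Choose a power of two $g_0\in[\ell,2\ell)$. Iterate (11) $j$ times from $2g_0$, where $\ell^{1/4}\le2^j<2\ell^{1/4}$.

The remainder is at most $16^{-j}Cn\le Cn/\ell$. The last term of (11) grows by at most a factor 8 per step, so its contributions form a convergent geometric series. Thus

$$T(2g_0)\le2\delta\langle N\rangle+C_{K,\theta}(n+L)/\ell.$$

Equations (7), (9) and (10) now give

$$\langle N+Z\rangle\le C\Big(\frac1K+C_K\sqrt\theta\Big)\langle N\rangle+C_{K,\theta}\,\frac{n+L}{\ell}.$$

Choose $K$ large and then $\theta$ small, so that the coefficient of $\langle N\rangle$ is at most $1/2$. Since $\langle N\rangle\le n$ is finite, the first bound in (3) follows. Lemma 2 gives the second. ∎

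### F. Proof of Theorem 2

Return to the original time unit. There are on average at most $L+3n(t)$ exposed sites, so Lemma 1 gives $\dot n\le2(L+3n)$. Hence $n\le L/4$ at time $t_0=1/12$. The height limit is reached with probability at most $n/H\le1/40$.

Divide the cathode into blocks of width $b=\lceil\Lambda D^{1/4}\rceil$, and time into slots of length $b^2/D$. Consider the walkers initially in the first row. A nonsolid site that has not yet received its own initial walker does so at conditional rate at least $ce^{-t}\ge c/2$. With probability tending to one as $D\to\infty$, at least half the sites in each fifth of a given block remain in this state until $t_0$.

Suppose that the columns of the block contain no frozen deposit at the start of a slot. With probability at least a constant times $(cb^3/D)^2$, both its second and its fourth fifth receive an arrival during the first half of the slot. Follow these two atoms, or the adatoms on which they land. With probability bounded below, their walks stay apart during that half and then meet inside the block before the slot ends. Some atom must then freeze in the block.

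There are about $t_0D/b^2$ slots, and their number times $(cb^3/D)^2$ is of order $c^2\Lambda^4$. For large $\Lambda=\Lambda(c)$, each block therefore contains frozen deposit with probability at least $3/4$.

On average, at most $n/b\le L/(4b)$ blocks have deposit in every column. At least $L/(3b)$ blocks thus have columns of both kinds, on average. Each of these contains a vertical boundary face, so $\langle P\rangle-L\ge L/(3b)$. ∎

## IV. DISCUSSION AND CONCLUSIONS

The compactification observed in [1] obeys a definite law. With simultaneous SD, the specific surface of a thick deposit in a wide cell is at most of order $(F/D)^{1/4}$. It tends to zero, uniformly in thickness and bias, when SD becomes fast or the bath becomes dilute. With the depleted start and a fixed maximal height, it also does so as the bias is lowered in a tall cell. This contrasts with the positive specific surface of ordinary DLA [8].

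The surface argument used only two properties of the bath: its conditional arrival rate is bounded, and it does not see mobile adatoms. Theorem 1 therefore also holds for rule C with any other supply having these properties, such as ballistic deposition.

Several questions remain open. The theorem controls the thickness of branches but not the grooves between them, so it does not determine the overall density. The matching lower bound concerns thin films, and thick deposits might have wider branches than we can guarantee. We have not evaluated the constant $C$. Nor do we derive the Edwards–Wilkinson and Kardar–Parisi–Zhang exponents reported in [1]. Equation (4) does give a rigorous range of thicknesses, of order at least $(D/F)^{1/4}$ in a wide cell, that a film must cross before it can ramify.

## APPENDIX: PROOF OF LEMMA 5

(i) If some facet has more than $\theta m$ sites in the arc, its middle supplies the sites of type I.

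Otherwise, let $w_1,w_2,\ldots\le\theta m$ be the lengths of the successive facets within the arc. Their faces form a simple path that always turns the same way, as in a spiral self-avoiding walk [10]. If $w_{i+2}\le w_i$, segment $i+3$ heads toward segment $i$, which forces $w_{i+3}<w_{i+1}$. The sequence therefore splits into two lists, the second read backward, in each of which $w_{i+2}>w_i$.

In such a list, segment $i+4$ covers the outer side of segment $i$ at distance $k_i=w_{i+3}-w_{i+1}$. Discard three groups of facets.

1. The first facet and the last four facets of each list. Their total length is at most $10\theta m$.
2. Facets with $w_i<w_{i+1}/2$. Their total length is at most $m/2$.
3. Remaining facets with $k_i>w_i^{3/2}m^{-1/2}$.

To bound the third group, consider those with $V\le w_i<2V$. For a fixed list and parity of $i$, the intervals $(w_{i+1},w_{i+3})$ are disjoint. They start below $4V$ and are longer than $V^{3/2}m^{-1/2}$, so there are at most $5\sqrt{m/V}$ of them. Over both lists and parities, these facets have total length at most $40\sqrt{mV}$. Summing over powers of two $V\le\theta m$ gives at most $140\sqrt\theta\,m$.

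For small $\theta$, facets of total length at least $m/4$ remain, and their inner sites are of type II. Each has length at least $m^{1/3}$, since $k_i\ge1$. This gives at least $m/8$ inner sites. The types persist while the arc is intact, because its links do not change and distances to the solid can only decrease.

(ii) Take two type I nucleation sites on the same lattice line, both with facets along that line. They are more than $\theta m/3$ apart, since the earlier one is solid when the later nucleation occurs. The $\lceil\theta m/3\rceil$ sites following each one belong to $\Sigma$, and these sets are disjoint. Counting rows and columns gives the first bound.

For a type II nucleation, charge $1/w$ to each site of its facet. No site is charged twice. Indeed, any later facet containing it ends at a kink in the direction of the frozen atoms.

Call a maximal nonsolid run in a row or column a *void*. A void keeps its identity as it shrinks, and it is replaced by at most two new voids when a site is added in its interior. Such an addition has either one solid neighbor or two opposite ones. By Lemma 2 there are at most $3N/2$ such additions, and hence at most $3N$ bounded voids.

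A charged site is an end of a void of some length $k\le w^{3/2}m^{-1/2}\le\theta^{3/2}m$. Its charge is therefore at most $(k^2m)^{-1/3}$. Successive charges at one end of a void occur at different lengths, so that end collects at most

$$\sum_{k\le\theta^{3/2}m}(k^2m)^{-1/3}\le3\sqrt\theta.$$

The total charge, which equals the number of type II nucleations, is at most $18\sqrt\theta\,N$. ∎
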